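\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2.}}

\title{Stationarity of Softplus INGARCH Models for All Coefficients\\ and All Infinitely Divisible Families with Finite Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Zhu (2026) characterized stationarity of softplus INGARCH(1,1) models under invertibility, a regularity condition, and finiteness of all conditional moments. We remove all three hypotheses. Our necessary and sufficient condition covers every real parameter triple, every infinitely divisible conditional family with finite mean, and a class of links containing softplus. It differs from theirs. Explosive roots can be stationary, and at a unit root the answer involves an integral test whose form depends on the sign of the observation coefficient. Heavy tails can make every intercept admissible, or rule out an interval of negative intercepts. At a unit root we also determine which moments are finite and derive tail asymptotics.
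\end{abstract}

\section{Introduction}

Many models for count time series specify a recursion for the conditional mean. In the softplus INGARCH(1,1) model of Wei{\ss}, Zhu and Hoshiyar \cite{WZH}, the count $X_t$ is conditionally Poisson with mean
\begin{equation}\label{rec}
M_t=s(\omega+\alpha X_{t-1}+\beta M_{t-1}),
\end{equation}
where $s(x)=s_c(x)=c\log(1+e^{x/c})$. The link allows $\omega,\alpha,\beta$ to be arbitrary real numbers. Put $\phi=\alpha+\beta$. Lu and Zhu \cite{LZ} extended the model to infinitely divisible conditional laws and proved that a stationary solution exists exactly when
\begin{equation}\label{LZ}
\phi<1,\qquad\text{or}\qquad\phi=1\ \text{ and }\ \omega<0.
\end{equation}
At the unit root $\phi=1$ they also found a power-law tail. They assume that $|\beta|<1$, that the conditional law has all moments, and that it has either an atom at zero or a positive continuous density. What is the answer without these hypotheses?

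The difficulty is again at the unit root. When the conditional variance is infinite, the square-root transformation of \cite{LZ} no longer gives increments with bounded variance. Invertibility also forces $\alpha>0$ at $\phi=1$. If instead $\alpha<0$, a large observation sends the linear index far below zero, and the link returns the state to positive values. This correction acts as an upward drift and can outweigh a negative intercept.

This paper gives the complete existence criterion (Theorem~\ref{T1}). It departs from \eqref{LZ} in three ways.
\begin{enumerate}
\item For $\alpha\le0$, stationary solutions exist with $\phi>1$, up to an explicit critical intercept. This already happens for Poisson counts.
\item For $\phi=1$ and $\alpha>0$, nonnegative intercepts are admissible precisely when an integral of Foster--Williamson type converges.
\item For $\phi=1$ and $\alpha<0$, a negative intercept need not suffice, and a different integral test applies.
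\end{enumerate}
Theorem~\ref{T2} describes the stationary tail at the unit root and gives exact moment criteria. Both theorems hold for every link that approaches the identity from above at rate $1/x$, in the sense of Assumption~\ref{A}. For such links they answer a question raised in the conclusion of \cite{LZ}. Theorem~\ref{T3} extends uniqueness, although not to all parameters.

Section~\ref{S2} states the results and compares them with earlier work. Section~\ref{S3} lists what remains open. The proofs are in the appendix.

\section{Affine$(1,1)$ processes with arbitrary coefficients}\label{S2}

\subsection{The setting}

Let $(\xi_m)_{m\ge0}$ be a nondeterministic subordinator with $\E\xi_1=1$, and let $G_m$ be the law of $\xi_m$. Thus $\E e^{-u\xi_m}=e^{-ma(u)}$, where
\[
a(u)=a_0u+\int_0^\infty(1-e^{-ux})\,\nu(dx),\qquad a_0+\int_0^\infty x\,\nu(dx)=1,\qquad\nu\ne0.
\]
The variance $\sigma^2=\int x^2\nu(dx)$ may be infinite. In the model, $X_t$ has law $G_{M_t}$ given the past, and $M_t$ obeys \eqref{rec}. Stationary always means strictly stationary. As in \cite{LZ}, stationary solutions correspond to invariant probabilities of the Markov chain $(M_t)$. The following is our only standing assumption.

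\begin{assumption}\label{A}
The link $s$ is continuous, nondecreasing and strictly positive, and $0\le s(x)-x^+\le C/(1+x^+)$ for all $x\in\mathbb R$.
\end{assumption}

Softplus satisfies it, as does $(x+\sqrt{x^2+4})/2$.

\subsection{Existence of a stationary solution}

Put $b=\beta+\alpha a_0$. For count families $a_0=0$, so $b=\beta$. We say that the model has a \emph{trap} if
\begin{equation}\label{trap}
\alpha\le0,\qquad b\ge1,\qquad s(\omega+b\bar m)\le\bar m\ \text{ for some }\bar m>0.
\end{equation}
For softplus, maximizing $s_c^{-1}(m)-bm$ shows that the last condition is $\omega<0$ when $b=1$, and is
\[
\omega\le\omega_*(b):=c\,[(b-1)\log(b-1)-b\log b]\qquad\text{when }b>1.
\]

For $\phi=1$ and $\alpha\ne0$, define for $u>0$
\[
\Psi(u)=|\alpha|u-a(|\alpha|u),\qquad w(u)=\exp\Big(\omega\int_u^1\frac{v\,dv}{\Psi(v)}\Big),
\]
\begin{equation}\label{K}
K(u)=\int_0^u\frac{v\,w(v)}{\Psi(v)}\,dv\quad\text{if }\alpha>0,\qquad
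K(u)=\int_0^u\frac{w(v)}{v}\,dv\quad\text{if }\alpha<0.
\end{equation}

\begin{theorem}\label{T1}
Let $(\omega,\alpha,\beta)\in\mathbb R^3$. A stationary solution exists if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\phi<1$;
\item[(ii)] the model has a trap;
\item[(iii)] $\phi=1$, $\alpha\ne0$ and $K(1)<\infty$.
\end{enumerate}
If there is a trap and $\alpha<0$, every stationary solution satisfies $M_0\le\bar m$ almost surely.
\end{theorem}

When $\alpha>0$ we have $dK=-dw/\omega$ for $\omega\neq0$, and hence
\begin{equation}\label{FW}
K(1)<\infty\quad\Longleftrightarrow\quad\omega<0\ \text{ or }\ \int_0^1\frac{u\,du}{\Psi(u)}<\infty.
\end{equation}
If $\sigma^2<\infty$, then $\Psi(u)\sim\alpha^2\sigma^2u^2/2$ at zero, and for either sign of $\alpha$ the test reduces to $\omega<0$. This gives the following.

\begin{corollary}
For softplus and $\sigma^2<\infty$, a stationary solution exists if and only if \eqref{LZ} holds, or $\phi>1$, $\alpha\le0$ and $\omega\le\omega_*(b)$.
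\end{corollary}

If $|\beta|<1$, then $\phi>1$ forces $\alpha>0$, and we recover the criterion of \cite{LZ}. For Poisson counts with $\alpha=-1/2$ and $\beta=2$, so that $\phi=3/2$, the condition is $\omega\le-2c\log2$.

Table~\ref{tab} shows the effect of infinite variance. In its second row, $\Psi(u)=A\alpha^2u^2(\log(1/u)+O(1))$, so $w(u)\sim C(\log(1/u))^{\omega/(A\alpha^2)}$. In its third row, $\Psi(u)\sim Cu^p$, so $0<w(0+)<\infty$. Each row includes count families.

\begin{table}[ht]
\centering
\caption{Intercepts giving a stationary unit root under the softplus link.}\label{tab}
\begin{tabular}{lll}
\toprule
L\'evy measure&$\alpha>0$&$\alpha<0$\\
\midrule
$\sigma^2<\infty$&$\omega<0$&$\omega<0$\\
$\nu(x,\infty)=Ax^{-2}+O(x^{-3})$&$\omega<0$&$\omega<-A\alpha^2$ or $\omega\le\omega_*(b)$\\
$\nu(x,\infty)\sim Ax^{-p}$, $1<p<2$&all $\omega$&$\omega\le\omega_*(b)$\\
\bottomrule
\end{tabular}
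\end{table}

\subsection{Tails and moments at the unit root}

Put $\kappa=-2\omega/(\alpha^2\sigma^2)$, with $\kappa=0$ when $\sigma^2=\infty$.

\begin{theorem}\label{T2}
Suppose that (iii) holds and there is no trap. For every stationary solution the following hold, with constants $C\in(0,\infty)$.
\begin{enumerate}
\item If $\alpha<0$, then $\Pr(M_0>y)\sim CK(1/y)$ as $y\to\infty$.
\item If $\alpha>0$ and $\kappa<1$, then $1-\E e^{-uM_0}\sim CK(u)$ as $u\downarrow0$. If $K$ is regularly varying at zero with index below one, then also $\Pr(M_0>y)\sim C'K(1/y)$ with $C'>0$. This is always the case when $\int_0^1u\,du/\Psi(u)=\infty$.
\item In the cases of parts 1 and 2, for $r>0$, we have $\E M_0^r<\infty$ if and only if $\int_0^1u^{-r}dK(u)<\infty$.
\item If $\alpha>0$ and $\kappa\ge1$, then, for $r>0$, we have $\E M_0^r<\infty$ if and only if $r<\kappa$ and $\E\xi_1^{r+1}<\infty$. If $\E\xi_1^p<\infty$ for some $p>2$ with $p\ge\kappa+1$, then $\Pr(M_0>y)\sim Cy^{-\kappa}$.
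\end{enumerate}
\end{theorem}

This contains the tail and moment statements for $M_0$ in \cite[Theorem~3]{LZ}. For the observations, $\E X_0^r$ is finite exactly when $\E M_0^r$ and $\E\xi_1^r$ both are. Indeed, $\xi_m/m\to1$, while $\E\xi_m^r$ is at most $m^r$ for $r\le1$ and at most $(1+m)^r\E\xi_1^r$ for $r>1$.

The tail need not be a pure power. In the second row of Table~\ref{tab}, with $\alpha<0$, it is asymptotic to $C(\log y)^{1+\omega/(A\alpha^2)}$. When $\sigma^2<\infty$, the tail in parts 1 and 2 is asymptotic to a multiple of $y^{-\kappa}$ if and only if $\int x^2\log^+x\,\nu(dx)<\infty$. To see this, note that $K$ is then asymptotic to a multiple of $w$, and that $\alpha^2\sigma^2/2-\Psi(u)/u^2\asymp\int x^2\min(1,ux)\,\nu(dx)$.

\subsection{Uniqueness}

\begin{theorem}\label{T3}
For the softplus link, there is at most one stationary solution in law in each of these cases:
\begin{enumerate}
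\item[(a)] $|b|<1$;
\item[(b)] $\alpha<0$, $b>1$ and $\omega<\omega_*(b)$;
\item[(c)] $\alpha\ne0$, and $G_m$ has a nonzero absolutely continuous part for every $m>0$.
\end{enumerate}
\end{theorem}

Case (a) requires nothing of the family, and case (c) requires no invertibility. Some restriction is needed. If $\alpha=0$, $\beta>1$ and $\omega<\omega_*(\beta)$, the recursion is deterministic and has two fixed points.

\subsection{Connections with related models}

\paragraph{Critical branching processes.}
For $\alpha>0$ and high states, the unit-root recursion resembles a critical branching process with migration. With finite variance, prevailing emigration makes such a process stationary; see the survey \cite{Y}. With immigration alone, Foster and Williamson \cite{FW} found an integral criterion for a stationary law, of which the integral in \eqref{FW} is the analogue. Pinsky \cite{Pi} gave a continuous-state version, and Kevei and Kubatovics \cite{KK} obtained the tail under regular variation. Our use of Laplace transforms for $\alpha>0$ comes from this literature. The additional work is to control the link, which prevents the transform equation from being iterated explicitly.

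\paragraph{Chains with asymptotically zero drift.}
The tail in \cite{LZ} is derived from the theory of Denisov, Korshunov and Wachtel \cite{DKW}, and the power law in part 4 of Theorem~\ref{T2} is a result of the same kind. Georgiou et al.\ \cite{G} treat increments with infinite variance, under power tails that are uniform in the state. Here the increment tails grow with the state and need not be regularly varying.

\paragraph{L\'evy processes with level-dependent drift.}
For $\alpha<0$ the chain is close to a time-changed spectrally negative L\'evy process with drift $\omega/x$ at level $x$. Czarna et al.\ \cite{C} describe scale functions for level-dependent drifts by Volterra equations. We borrow that device. The main step is Lemma~\ref{Lone}, which shows that solutions of such an equation remain accurate test functions for the discrete chain, whatever the L\'evy measure.

\section{Conclusion}\label{S3}

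Theorem~\ref{T1} settles existence for the affine$(1,1)$ model. Other questions remain. We have not proved uniqueness for singular families, including Poisson, when $|b|\ge1$ outside case (b) of Theorem~\ref{T3}. For $\alpha>0$ our pointwise tail asymptotics need the extra conditions in parts 2 and 4 of Theorem~\ref{T2}, although the moment criteria do not. We have not extended the mixing and estimation results of \cite{LZ}.

\appendix
\section{Proofs for Section 2}

\subsection{Common tools}

The letters $C$ and $\delta$ denote positive constants that may change from line to line. A hat denotes the Laplace transform. Karamata's theorems are used as stated in \cite[Sections 1.5--1.7]{BGT}.

Let $P(m,\cdot)$, $m\ge0$, be the law of $s(\eta)$, where $\eta=\omega+\beta m+\alpha\xi_m$. We write $\E_m$ and $\Pr_m$ when the chain starts at $m$, and $\pi$ always denotes an invariant probability. The kernel $P$ is Feller and $\pi\{0\}=0$. By the Feller property, the support of $\pi$ contains that of $P(m,\cdot)$ whenever it contains $m$. For $m>0$, the support of $G_m$ is unbounded and has minimum $a_0m$ \cite[Section 24]{S}.

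Parts (a) and (b) of the next lemma are standard drift arguments \cite{MT}. Put $\Phi(V)=\pi(PV-V)$ when this is defined.

\begin{lemma}\label{Ldrift}
Let $V,V_1,V_2$ be locally bounded and bounded below, with $PV$, $PV_1$, $PV_2$ locally bounded.
\begin{enumerate}
\item[(a)] If $\limsup_{m\to\infty}(PV-V)(m)<0$, an invariant probability exists.
\item[(b)] If $(PV-V)^+\in L^1(\pi)$, then $PV-V\in L^1(\pi)$ and $\Phi(V)\ge0$.
\item[(c)] If $PV_i-V_i\in L^1(\pi)$ for $i=1,2$, and $V_2\to\infty$ and $V_1/V_2\to A$ at infinity, then $\Phi(V_1)=A\Phi(V_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $PV-V\le-\delta+C1_{[0,L]}$. Summing shows that $\mu_n=n^{-1}\sum_{t<n}P^t(1,\cdot)$ satisfies $\liminf\mu_n[0,L]>0$. A vague limit point $\mu$ is therefore nonzero. For continuous $f\ge0$ with compact support, $\mu f=\lim\mu_nPf\ge\mu Pf$ along the subsequence. As $\mu P$ and $\mu$ have the same mass, they are equal.

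(b) The function $V_N=V\wedge N$ satisfies $\Phi(V_N)=0$ and $PV_N-V_N\le(PV-V)^+$. Apply Fatou's lemma.

(c) Apply (b) to $\epsilon V_2\pm(V_1-AV_2)$ and let $\epsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{Lsum}
Put $\vartheta(x)=x^{-1}\int(z\wedge x)^2\nu(dz)$, and fix $\epsilon>0$ and $\lambda>1$. Then $\Pr(|\xi_x-x|>\epsilon x)\le C\vartheta(x)$ for large $x$, and $\Pr(\xi_x-a_0x>\epsilon x)\le C\vartheta(x)$ for small $x$. Moreover, $\sum_{k\in\mathbb Z}\sup_{[\lambda^k,\lambda^{k+1}]}\vartheta<\infty$.
\end{lemma}

\begin{proof}
A jump larger than $x$ occurs by time $x$ with probability at most $x\nu(x,\infty)$. The sum of the other jumps has variance $x\int_{z\le x}z^2\nu(dz)$. Its mean is $(1-a_0+o(1))x$ as $x\to\infty$, and $o(x)$ as $x\to0$. Chebyshev's inequality gives both bounds. The $k$th supremum is at most $\lambda\vartheta(\lambda^{k+1})$, and $\sum_k\lambda^{-k}(z\wedge\lambda^k)^2\le Cz$.
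\end{proof}

When $\phi=1$ and $\alpha\ne0$, put
\[
Z_t=\alpha(\xi_t-t),\qquad\gamma=-\omega,\qquad\sigma_Z^2=\alpha^2\sigma^2,
\]
so that $\eta=m-\gamma+Z_m$. If $\Pi$ is the image of $\nu$ under $x\mapsto|\alpha|x$, then $\Psi(u)=\int(e^{-uz}-1+uz)\Pi(dz)$. Hence $\Psi(u)/u$ increases from zero, and $\Psi(u)/u^2$ decreases from $\sigma_Z^2/2$. For $\omega\le0$, we have $uw'(u)/w(u)=\gamma u^2/\Psi(u)\to\kappa$, so $w$ is regularly varying at zero with index $\kappa$.

\subsection{Proof of Theorem~\ref{T1} outside the case $\phi=1$, $\alpha\ne0$}

\step{1}{The case $\phi<1$}
We have $\E_mM_1\le C+\phi^+m+|\alpha|\E|\xi_m-m|=(\phi^++o(1))m$. Apply Lemma~\ref{Ldrift}(a) with $V(m)=m$.

\step{2}{Traps}
This step applies to every $\phi$. If $\alpha\le0$, then $M_1\le s(\omega+bM_0)$. Under \eqref{trap} the compact set $[0,\bar m]$ is therefore absorbing, and the Feller property gives an invariant probability. If $\alpha<0$, then $P(m,[0,\bar m])>0$ for all $m>0$, so invariance forces $\pi(\bar m,\infty)=0$.

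Conversely, suppose that $\phi\ge1$ and that $\pi$ has bounded support, with maximum $\bar m$. Then $\alpha\le0$, since otherwise $P(\bar m,\cdot)$ has unbounded support. Hence $b\ge\phi\ge1$. The point $s(\omega+b\bar m)$ lies in the support of $\pi$, so \eqref{trap} holds. Finally, if $\phi=1$, $\alpha=0$ and there is no trap, then $M_1>M_0$ surely, which excludes stationarity.

\step{3}{The case $\phi>1$}
Fix $\lambda\in(1,\phi)$. Since $M_1\ge\omega+\phi m+\alpha(\xi_m-m)$, Lemma~\ref{Lsum} gives $\Pr_m(M_1<\lambda m)\le C\vartheta(m)$ for large $m$. Until the chain first fails to grow by the factor $\lambda$, it visits each block $[\lambda^k,\lambda^{k+1})$ at most once. By the summability in Lemma~\ref{Lsum}, a failure ever occurs with probability less than $1/2$ if the initial state is large. A stationary sequence tends to infinity with probability zero. Thus every $\pi$ has bounded support, and Step 2 gives a trap.\qed

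\subsection{Proof of Theorems~\ref{T1} and \ref{T2} for $\phi=1$, $\alpha>0$}

\step{1}{The effect of the link}
Choose $u_0\in(0,1)$ with $\Psi(2u_0)\le u_0$. Since $\E e^{-uZ_t}=e^{t\Psi(u)}$,
\begin{equation}\label{lap}
\E_me^{-uM_1}=e^{-u\omega-m(u-\Psi(u))}-R_m(u),\qquad R_m(u)=\E_m[e^{-u\eta}-e^{-us(\eta)}],
\end{equation}
and $\E_me^{-2u_0\eta}\le Ce^{-u_0m}$. Put $j(x)=s(x)-x\ge0$ and $\varrho(m)=\E_m[j(\eta)(1+e^{-u_0\eta})]$. For every $\epsilon>0$ we have $j(x)(1+e^{-u_0x})\le\epsilon+C_\epsilon e^{-2u_0x}$. So $\varrho$ is bounded and tends to zero. For $0<u\le u_0$, uniformly in $m$,
\begin{equation}\label{R}
0\le R_m(u)\le u\varrho(m),\qquad R_m(u)=u\,\E_mj(\eta)+O(u^2).
\end{equation}
Indeed, $e^{-ux}-e^{-us(x)}=u\int_x^{s(x)}e^{-uz}dz$. This differs from $uj(x)$ by at most $u^2j(x)s(x)\le Cu^2$ for $x\ge0$, and by at most $Cu^2e^{-2u_0x}$ for $x<0$.

\step{2}{Sufficiency}
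We use \eqref{FW} and Lemma~\ref{Ldrift}(a). If $\omega<0$, take $V(m)=m$, for which $PV-V=\omega+\E_mj(\eta)\to\omega$. If $\int_0^1u\,du/\Psi(u)<\infty$, take $V(m)=\int_0^{u_0}(1-e^{-um})\,du/\Psi(u)$. By \eqref{lap}, \eqref{R} and $1-e^x\le-x$,
\[
(PV-V)(m)\le\int_0^{u_0}\big[e^{-um}(u\omega-m\Psi(u))+u\varrho(m)\big]\frac{du}{\Psi(u)}\longrightarrow-1.
\]

\step{3}{Necessity}
Let $\pi$ be invariant. Put $D(u)=\int(1-e^{-um})\pi(dm)$, $\bar j=\int\E_mj(\eta)\,\pi(dm)$ and $\mu=\omega+\bar j$. Integrating \eqref{lap} gives
\begin{equation}\label{D}
D(u)-D(u-\Psi(u))=u\,[\mu-\omega D(u)]+O(u^2).
\end{equation}
The function $D$ is concave and strictly increasing, with $D(0)=0$. Hence $\mu\ge0$.

Suppose $\mu>0$, and put $v=u-\Psi(u)\sim u$. Concavity gives $\Psi(u)D'(u)\le(\mu+o(1))u\le\Psi(u)D'(v)$. Also $(v/u)^2\Psi(u)\le\Psi(v)\le\Psi(u)$. Therefore $D'(u)\sim\mu u/\Psi(u)$. It follows that $\int_0^1u\,du/\Psi(u)<\infty$, that $0<w(0+)<\infty$, and that $D(u)\sim CK(u)$.

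Suppose $\mu=0$. If $\omega\ge0$, then $\omega=\bar j=0$, so $R_m\equiv0$ for $\pi$-almost every $m$. Then \eqref{lap} gives $D(u)=D(u-\Psi(u))$, which is impossible. So $\omega<0$. In both cases \eqref{FW} holds, proving Theorem~\ref{T1} for $\alpha>0$.

\step{4}{A convex test function}
Let $r\ge1$ and $f_*(x)=(x-y)_+^{r+1}$. We claim that if $\sigma^2<\infty$ and $0<\kappa\le r$, then for large $y$
\begin{equation}\label{sub}
\E_mf_*(\eta)>f_*(m)\qquad\text{for all }m>0.
\end{equation}
This is clear if $m\le y$ or $\E\xi_1^{r+1}=\infty$. Otherwise put $z=m-y$. The jumps of $Z$ are positive and $f_*''$ is nondecreasing, so the generator of $Z$ applied to $f_*$ is at least $\sigma_Z^2f_*''/2$. Use Dynkin's formula from $m-\gamma$, the bound $f_*(m-\gamma)\ge f_*(m)-\gamma f_*'(m)$, and $\gamma\le r\sigma_Z^2/2$. With $x_+^0=1_{\{x>0\}}$, this gives
\[
\E_mf_*(\eta)-f_*(m)\ge\frac{r(r+1)\sigma_Z^2}{2}z^{r-1}\Big[\int_0^m\E\Big(1+\frac{Z_t-\gamma}{z}\Big)_+^{r-1}dt-z\Big].
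\]
If $z\le m/4$, the integral is at least $\int_0^m\Pr(Z_t\ge\gamma)\,dt\ge m/3$ for large $m$, by the central limit theorem. If $z>m/4$, the inequality $(1+x)_+^{r-1}\ge1+(r-1)x-Cx^2$ makes it at least $m-C$. This exceeds $z$ when $y>C$, proving \eqref{sub}.

\step{5}{Necessary conditions for moments}
With no assumption on $\sigma^2$, we show that
\begin{equation}\label{nec}
r\ge1\ \text{ and }\ \E M_0^r<\infty\quad\Longrightarrow\quad\E\xi_1^{r+1}<\infty\ \text{ and }\ r<\kappa.
\end{equation}
Let $f_N$ vanish at $y$ and have derivative $f_*'\wedge N$. It is convex, nondecreasing and $\pi$-integrable. Invariance and $s(\eta)\ge\eta$ give
\[
\int[\E_mf_N(\eta)-f_N(m+\omega)]\,\pi(dm)\le\int[f_N(m)-f_N(m+\omega)]\,\pi(dm).
\]
The left integrand is nonnegative by Jensen's inequality. The right one is bounded in absolute value by $C(1+m^r)$. By Fatou's lemma and dominated convergence, the inequality also holds for $f_*$, with a finite right side. Hence $\E\xi_1^{r+1}<\infty$. So $\sigma^2<\infty$, and $\omega<0$ by Step 3. The inequality now contradicts \eqref{sub} unless $r<\kappa$.

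\step{6}{The case $\kappa<1$}
By \eqref{nec}, $\E M_0=\infty$. Step 3 gave $D\sim CK$ when $\mu>0$, so let $\mu=0$ and $\gamma>0$. Define $u_{n+1}=u_n-\Psi(u_n)$. Then $u_n\downarrow0$, $\sum\Psi(u_n)<\infty$ and $u_n^2\le C\Psi(u_n)$. The monotonicity properties of $\Psi$ give
\[
u_n\le\int_{u_{n+1}}^{u_n}\frac{v\,dv}{\Psi(v)}\le\frac{u_n^2}{u_{n+1}}=u_n+O(\Psi(u_n)).
\]
By \eqref{D}, the ratios $d_n=D(u_n)/w(u_n)$ therefore satisfy
\[
d_{n+1}=(1+O(\Psi(u_n)))\,d_n+O(\Psi(u_n)/w(u_n)).
\]
Since $w$ is increasing with index $\kappa<1$,
\[
\sum_{k\ge n}\frac{\Psi(u_k)}{w(u_k)}\le\int_0^{u_n}\frac{dv}{w(v)}=O\Big(\frac{u_n}{w(u_n)}\Big).
\]
So $d_n$ has a finite limit. If the limit were zero, the same estimate would give $D(u_n)=O(u_n)$, contradicting $\E M_0=\infty$. Since $w(u_{n+1})\sim w(u_n)$, monotonicity gives $D\sim Cw$. Thus $w(0+)=0$, $K=w/\gamma$ and $D\sim CK$.

If $D$ is regularly varying with index $\chi\in[0,1)$, then $\Pr(M_0>y)\sim D(1/y)/\Gamma(1-\chi)$ by \cite[Corollary 8.1.7]{BGT}. When $\int_0^1u\,du/\Psi(u)=\infty$, the function $K=w/\gamma$ has index $\kappa$. This proves part 2.

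For $r<1$, $\E M_0^r$ is a positive multiple of $\int_0^\infty D(u)u^{-r-1}du$, and Fubini's theorem gives part 3. For $r\ge1$ both quantities in part 3 are infinite, because $D(u)/u\to\infty$ and hence $K(u)/u\to\infty$.

\step{7}{Moments when $\kappa\ge1$}
In view of \eqref{nec}, it remains to prove $\E M_0^r<\infty$ when $r<\kappa$ and $\E\xi_1^{r+1}<\infty$. Let $V(m)=|m|^{r+1}$. Assumption~\ref{A} gives $PV(m)\le\E_m|\eta|^{r+1}+O(1+m^{r-1})$. Write
\[
|1+x|^{r+1}=1+(r+1)x+x^2H(x),
\]
where $H(x)\to r(r+1)/2$ as $x\to0$ and $|H(x)|\le C(1+|x|^{(r-1)^+})$. Put $x=(\omega+Z_m)/m$. The variables $|Z_m/\sqrt m|^{\max(2,r+1)}$, $m\ge1$, are uniformly integrable, by convergence of moments in the central limit theorem \cite[Section 7.5]{Gut}. Hence
\[
(PV-V)(m)\le(r+1)m^r\big(\omega+r\sigma_Z^2/2+o(1)\big)\le-\delta m^r
\]
for large $m$. Apply Lemma~\ref{Ldrift}(b).

\step{8}{The tail when $\kappa\ge1$}
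Let $g$ be smooth and nondecreasing, equal to zero on $(-\infty,1]$ and to one on $[1+\epsilon,\infty)$. Define $F$ by $F=0$ on $(-\infty,1]$ and
\[
F'(x)=\frac2{\sigma_Z^2}x^\kappa\int_1^xg(z)z^{-\kappa-1}dz.
\]
Then $\sigma_Z^2xF''/2-\gamma F'=g$ and $F(x)\sim A_gx^{\kappa+1}$, where $A_g$ is a fixed positive multiple of $\int g(z)z^{-\kappa-1}dz$. For $y\ge1$ put $f_y(x)=y^{\kappa+1}F(x/y)$. Uniformly in $y$, we have $|f_y^{(i)}(x)|\le C(x^+)^{\kappa+1-i}$ for $x\geq1$ and $i\le3$.

Let $p'=\min(p,3)>2$. For $m\ge1$, the remainder in the second-order Taylor expansion of $f_y(m+z)$ is at most $Cm^{\kappa+1}(|z/m|^{p'}+|z/m|^p)$. Rosenthal's inequality \cite{Pe} gives $\E|Z_m|^k\le Cm^{k/2}$ for $2\le k\le p$. The link contributes $O((1+m)^{\kappa-1})$. Thus, uniformly in $y$,
\[
|(Pf_y-f_y)(m)-y^\kappa g(m/y)|\le C(1+m)^{\kappa-(p'/2-1)}.
\]
The right side is $\pi$-integrable by Step 7. For fixed $m$, the left side tends to zero as $y\to\infty$. By Lemma~\ref{Ldrift}(c), $\Phi(f_y)=C_*A_g$ with $C_*$ independent of $y$ and $g$. Dominated convergence gives $y^\kappa\int g(m/y)\pi(dm)\to C_*A_g$. Letting $\epsilon\downarrow0$ shows that $y^\kappa\Pr(M_0>y)$ converges to a positive multiple of $C_*$.

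To see that $C_*>0$, take $f_*$ from \eqref{sub} with $r=\kappa$. Then $Pf_*>f_*$ on $(0,\infty)$, and $Af_1-f_*$ is bounded below for large $A$. Lemma~\ref{Ldrift}(b) gives $A\Phi(f_1)\ge\Phi(f_*)>0$.\qed

\subsection{Proof of Theorems~\ref{T1} and \ref{T2} for $\phi=1$, $\alpha<0$}

Now $Z$ is a spectrally negative L\'evy process with mean zero and bounded variation. We have $\E e^{uZ_t}=e^{t\Psi(u)}$ and $Z_t\le|\alpha|t$. With $B=\beta+1>2$, it follows that $M_1\le B\max(M_0,C)$.

Let $W$ be the scale function of $Z$. We use the following facts \cite[Chapter VII]{B}, \cite[Section 2]{KKR}.
\begin{itemize}
\item $W$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and $\hat W=1/\Psi$. Also $W(0)=\lim_{u\to\infty}u/\Psi(u)\in(0,\infty)$.
\item For $x\le y$, the process $x+Z$ reaches $y$ before going below zero with probability $W(x)/W(y)$.
\item $W(x)=W(y)\exp(-\int_x^yn(z)dz)$ for $0<x<y$, where $n(z)$ is the It\^o measure of excursions from the supremum with depth greater than $z$. We write $W'=nW$.
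\end{itemize}
The measure $W(dx)$ on $[0,\infty)$, including its atom $W(0)$, is the potential measure of the subordinator with Laplace exponent $\Psi(u)/u$. Hence $W$ is subadditive and, by \cite[Proposition III.1]{B},
\begin{equation}\label{W}
W(x)\asymp\frac1{x\Psi(1/x)},\qquad W(x)\le C(1+x),\qquad W(\infty)=\infty.
\end{equation}
We also use
\begin{equation}\label{max}
\E\min\Big(1,\sup_{r\le t}Z_r^2/x^2\Big)\le Ct\int\min\Big(\frac{z^2}{x^2},\frac zx\Big)\Pi(dz)\le Ct\Psi(1/x).
\end{equation}
This follows by applying Doob's inequality to the compensated jumps of size at most $x$, and bounding the expected total variation of the rest.

\begin{lemma}\label{LW}
For $x,\Delta>0$, we have $W'(x)\le2W(x)/x$ and $|W'(x+\Delta)-W'(x)|\le2W(\Delta)/x$.
\end{lemma}

\begin{proof}
Since $n$ is nonincreasing, $xn(x)/2\le\log(W(x)/W(x/2))\le\log2$. Apply the Markov property when an excursion first exceeds depth $x$. It then ends before exceeding depth $x+\Delta$ with probability at most $W(\Delta)/W(x+\Delta)$. So in
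\[
W'(x+\Delta)-W'(x)=n(x)[W(x+\Delta)-W(x)]-[n(x)-n(x+\Delta)]W(x+\Delta),
\]
both products lie in $[0,n(x)W(\Delta)]$.
\end{proof}

For the next two lemmas let $\gamma>0$. Put $q(x)=1/w(1/x)$, which is nondecreasing and regularly varying with index $\kappa$. As $u\to\infty$, $w(u)=e^{(\gamma W(0)+o(1))u}$. So $\hat w(x)$ is finite for $x>\gamma W(0)$, and Karamata's theorem gives
\begin{equation}\label{what}
\hat w(x)\sim\frac{\Gamma(1+\kappa)}{xq(x)},\qquad x\to\infty.
\end{equation}
By \eqref{W} we can fix $\epsilon_0\in(0,1/2)$ and $L_0\ge1$ with $\gamma W(\epsilon_0x)\le x/4$ for $x\ge L_0$. Call a continuous function $g\ge0$ \emph{admissible} if it vanishes on $(-\infty,L_0]$, is not identically zero, and
\[
\|g\|:=I(g)+\sup_{x\ge L_0}\frac{g(x)}{q(x)}<\infty,\qquad\text{where }I(g)=\int_{L_0}^\infty g(x)\hat w(x)\,dx.
\]
Let $\ell$ and $f=f_g$ vanish on $(-\infty,L_0]$ and solve
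\begin{equation}\label{vol}
x\ell(x)=\gamma f'(x)+g(x),\qquad f'(x)=\int_{[0,x]}\ell(x-z)\,W(dz).
\end{equation}
This is a Volterra equation for $\ell$ with locally integrable kernel $W'$ and leading coefficient $x-\gamma W(0)\ge3x/4$. Successive approximation gives a continuous solution $\ell\ge0$.

\begin{lemma}\label{Lvol}
With constants independent of the admissible function $g$, for $x\ge L_0$ and $0\le\Delta\le x$,
\begin{gather}
\ell(x)\le C\|g\|\frac{q(x)}x,\qquad f'(x)\le C\|g\|\frac{q(x)W(x)}x,\qquad f(x)\le C\|g\|q(x)W(x),\label{size}\\
|f'(x+\Delta)-f'(x)|\le C\|g\|q(x)\sqrt{(1+\Delta)/x}.\label{hol}
\end{gather}
Moreover, $f_g\to\infty$, and $f_g/f_{g^*}\to I(g)/I(g^*)$ at infinity for admissible $g$ and $g^*$.
\end{lemma}

\begin{proof}
By \eqref{vol}, for all $N$ and $u>0$,
\[
\int_0^Nxe^{-ux}\ell(x)dx\le\frac{\gamma u}{\Psi(u)}\int_0^Ne^{-ux}\ell(x)dx+\hat g(u).
\]
Absorbing the range $x>2\gamma u/\Psi(u)$ into the left side shows that $\hat\ell(u)<\infty$. Transforming \eqref{vol} then gives $(w\hat\ell)'=-w\hat g$. Since $L_0>\gamma W(0)$, the product $w\hat\ell$ vanishes at infinity. Hence
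\[
w(u)\hat\ell(u)=\int_u^\infty w(v)\hat g(v)dv\uparrow I(g),\qquad u\downarrow0.
\]
Put $\Lambda(x)=\int_0^x\ell$. Then $\Lambda(x)\le e\hat\ell(1/x)\le eI(g)q(x)$, and Karamata's Tauberian theorem gives $\Lambda(x)\sim I(g)q(x)/\Gamma(1+\kappa)$. Now $f(x)=\int_{[0,x]}\Lambda(x-z)W(dz)$. This gives the bound on $f$ and shows $f\to\infty$. It also gives the ratio limit, because for fixed $A$ the range $x-z\le A$ contributes at most $\Lambda(A)W(A)$.

Splitting the integral in \eqref{vol} at $z=\epsilon_0x$ and using Lemma~\ref{LW},
\begin{equation}\label{split}
f'(x)\le W(\epsilon_0x)\sup_{[x/2,x]}\ell+\frac{2W(x)\Lambda(x)}{\epsilon_0x}.
\end{equation}
Thus $A_N=\sup_{L_0\le x\le N}x\ell(x)/q(x)$ satisfies $A_N\le A_N/2+C\|g\|$. This bounds $\ell$, and \eqref{split} then bounds $f'$.

If $1+\Delta\ge x/4$, then \eqref{hol} follows from \eqref{size}. Otherwise put $A=\sqrt{x(1+\Delta)}\in[1+\Delta,x/2]$. In both $f'(x)$ and $f'(x+\Delta)$, separate the arguments of $\ell$ below and above $x-A$. Lemma~\ref{LW} gives
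\[
|f'(x+\Delta)-f'(x)|\le\frac{2W(\Delta)\Lambda(x)}A+W(A+\Delta)\sup_{[x/2,2x]}\ell\le C\|g\|q(x)\Big(\frac{1+\Delta}A+\frac Ax\Big).\qedhere
\]
\end{proof}

The generator of $Z$ maps $f$ to the continuous function
\[
\int[f(x-z)-f(x)+zf'(x)]\,\Pi(dz),
\]
whose Laplace transform is $\Psi\hat f=\hat\ell$. Hence Dynkin's formula reads
\begin{equation}\label{dyn}
\E f(x+Z_t)-f(x)=\int_0^t\E\ell(x+Z_r)\,dr.
\end{equation}
There is no integrability problem, since $Z_r\le|\alpha|t$ and $f$ vanishes on the negative half-line.

For large $m$, put $Y_t=m-\gamma+Z_t$, $E_t=\{|Z_t|\le m/4\}$ and
\[
\tilde g(m)=\int_0^m\E[g(Y_t)/Y_t;E_t]\,dt.
\]
Set $\tilde g(m)=0$ for small $m$. By \eqref{W} and \eqref{max}, $\tilde g(m)=\int g(mx)\rho_m(dx)$ for measures $\rho_m$ on $[1/2,2]$ that do not depend on $g$ and converge weakly to the unit mass at one. In particular, $\tilde g\sim g$ when $g$ is regularly varying.

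\begin{lemma}\label{Lone}
There are $m_0$ and $C$ such that, for all admissible $g$ and $m\ge m_0$,
\[
(Pf_g-f_g)(m)\ge\tilde g(m)-C\|g\|q(m)m^{-1/5}.
\]
If $K(1)<\infty$, then also $|(Pf_g-f_g)(m)-\tilde g(m)|\le C\|g\|q(m)m^{-1/5}$.
\end{lemma}

\begin{proof}
Normalize $\|g\|=1$. By \eqref{dyn} and \eqref{vol}, $(Pf-f)(m)=\tilde g(m)+T_1+T_2+T_3$, where
\begin{gather*}
T_1=f(m-\gamma)-f(m)+\gamma\int_0^m\E[f'(Y_t)/Y_t;E_t]\,dt,\\
T_2=\int_0^m\E[\ell(Y_t);E_t^c]\,dt\ge0,\qquad T_3=\E_m[f(s(\eta))-f(\eta)]\ge0.
\end{gather*}

Put $\epsilon=W(m)/m\le C$ and $\zeta_t=\min(1,(1+|Z_t|)/m)$. By \eqref{W} and \eqref{max}, $\E\zeta_t^2\le C/W(m)$ for $t\le m$. Bounds \eqref{size} and \eqref{hol} give
\[
\Big|\frac m{Y_t}f'(Y_t)1_{E_t}-f'(m)\Big|\le Cq(m)\min(\epsilon,\zeta_t^{1/2}).
\]
On $E_t^c$ this holds because $\zeta_t\ge1/4$. Moreover,
\[
\E\min(\epsilon,\zeta_t^{1/2})\le\epsilon^{1/5}\E\zeta_t^{2/5}\le C\Big(\frac\epsilon{W(m)}\Big)^{1/5}=Cm^{-1/5}.
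\]
Also $|f(m)-f(m-\gamma)-\gamma f'(m)|\le Cq(m)m^{-1/2}$ by \eqref{hol}. Thus $|T_1|\le Cq(m)m^{-1/5}$, which proves the first claim.

Now let $K(1)<\infty$. We first show that $W(m)\ge\delta m^{19/20}$. If $\sigma^2<\infty$, then $W(m)\asymp m$. Otherwise $w$ is slowly varying. Since $u^2/\Psi(u)$ is nondecreasing, $w(v)\ge w(u)(v/u)^{\gamma u^2/\Psi(u)}$ for $v\le u\le1$. Integrating gives $K(1)\ge w(u)\Psi(u)/(\gamma u^2)$. By \eqref{W}, $W(m)\ge\delta m/q(m)$, as required.

All arguments of $f$ and $\ell$ in $T_2$ and $T_3$ are at most $Cm$. So \eqref{size} and Assumption~\ref{A} give
\[
T_3\le Cq(m)\,\E_m(1+\eta^+)^{-1}\le Cq(m)/W(m).
\]
For $T_2$, we have $\ell(Y_t)\le Cq(m)/(1+|Y_t|)$. The Kolmogorov--Rogozin inequality \cite{Pe} gives $\sup_x\Pr(Z_t\in[x,x+1])\le Ct^{-1/2}$. Splitting at $|x+Z_{t/2}|=t^{1/4}$ then yields $\sup_x\E(1+|x+Z_{t/2}|)^{-1}\le Ct^{-1/4}$. On $E_t^c$, one of the independent variables $Z_{t/2}$ and $Z_t-Z_{t/2}$ exceeds $m/8$ in absolute value. Each does so with probability at most $C/W(m)$. Conditioning on that variable,
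\[
T_2\le\frac{Cq(m)}{W(m)}\int_0^mt^{-1/4}dt\le Cq(m)m^{-1/5}.\qedhere
\]
\end{proof}

We can now prove the theorems. The case of a trap was settled in Section A.2, so assume there is none. If $\gamma>0$, fix an admissible $g_0$ with compact support, and an admissible $g_1$ equal to $q(x)x^{-1/6}$ for large $x$. The latter exists by \eqref{what}.

\step{1}{A subharmonic function}
If $\gamma>0$, put $h=f_{g_1}$. If $\gamma\le0$, put $q\equiv1$ and $h=W*\ell$, where $\ell\ge0$ is continuous, nonzero and compactly supported in $(1,\infty)$. Formula \eqref{dyn} holds for this pair too, so $Ph(m)\ge\E h(m+Z_m)\ge h(m)$.

In both cases $h$ is nonnegative and nondecreasing. By Lemmas~\ref{Lvol} and \ref{Lone}, there is $L\ge s(0)$ such that $h$ is strictly increasing on $[L,\infty)$, and $Ph\ge h$ and $h\le CqW$ there.

\step{2}{Persistence at high levels}
Realize the chain from $m$ with one copy of $Z$, as
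\[
M_{t+1}=s(\omega+M_t+Z_{S_{t+1}}-Z_{S_t}),\qquad S_t=M_0+\dots+M_{t-1}.
\]
The $S_t$ are stopping times, so this process has kernel $P$. Let $N=\lfloor\delta_0W(m)\rfloor$. By \eqref{W} and \eqref{max}, the event $\{\sup_{r\le2mN}|Z_r|\le m/4\}$ has probability at least $1-C\delta_0$. On it, for small $\delta_0$, induction gives $|M_t-m-Z_{S_t}|\le Ct\le m/4$ for $t\le N$. So, for a fixed small $\delta_0$ and all large $m$, the chain stays in $[m/2,2m]$ up to time $N$ with probability at least $1/2$.

\step{3}{Necessity and a lower bound}
Let $\pi$ be invariant, and enlarge $L$ so that $\pi[0,L]>0$. Then $\Pr_\pi(M_0\le L<M_1)>0$. Otherwise the restriction of $\pi$ to $[0,L]$ would be invariant, and Section A.2 would give a trap.

For large $y$ and $m\in(L,y]$, let $\tau$ be the exit time from $(L,y]$. It is finite, because $\Pr_m(\eta\le0)$ is bounded below on this interval. Also $M_\tau\le By$. Optional stopping for the bounded submartingale $h(M_{t\wedge\tau})$ gives
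\[
\Pr\nolimits_m(M_\tau>y)\ge\frac{h(m)-h(L)}{h(By)}.
\]
Let $T$ be the first return time to $[0,L]$. Decomposing the stationary chain at its last visit to $[0,L]$ gives
\[
\pi(A)\ge\int_{[0,L]}\E_m\Big[\sum_{t=1}^{T-1}1_A(M_t)\Big]\pi(dm).
\]
Take $A=[y/2,2By]$ and apply Step 2 at time $\tau$. For large $y$,
\[
\pi[y/2,2By]\ge\frac{\delta_0W(y)}{2h(By)}\,\E_\pi[h(M_1)-h(L);\,M_0\le L<M_1]\ge\frac\delta{q(y)}.
\]
Integrating against $dy/y$ yields
\begin{equation}\label{low}
\pi(y,\infty)\ge\delta\int_{3y}^\infty\frac{dx}{xq(x)}.
\end{equation}
This is impossible if $\gamma\le0$, a case in which $w\ge1$ on $(0,1]$ and $K(1)=\infty$. If $\gamma>0$, the integral equals $K(1/(3y))$, so $K(1)<\infty$.

\step{4}{Sufficiency}
Let $K(1)<\infty$, so that $\gamma>0$. By \eqref{what}, there is an admissible $g_2$ equal to $1+g_1$ for large $x$. By Lemma~\ref{Lvol}, $V=Af_{g_0}-f_{g_2}$ is bounded below for large $A$. Since $q(m)m^{-1/5}=o(g_1(m))$, Lemma~\ref{Lone} gives
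\[
(PV-V)(m)=-(1+o(1))(1+g_1(m)).
\]
Lemma~\ref{Ldrift}(a) gives an invariant probability, completing the proof of Theorem~\ref{T1}. Lemma~\ref{Ldrift}(b) gives $\pi g_1<\infty$ for every $\pi$.

\step{5}{The tail}
For bounded admissible $g$, Lemma~\ref{Lone} and Step 4 show that $Pf_g-f_g\in L^1(\pi)$. By Lemmas~\ref{Ldrift}(c) and \ref{Lvol}, $\Phi(f_g)=C_*I(g)$ with $C_*$ independent of $g$.

For large $y$, choose a continuous $g^y$ with $1_{[y+1,\infty)}\le g^y\le1_{[y,\infty)}$. By \eqref{what},
\[
I(g^y)\sim\Gamma(1+\kappa)K(1/y),\qquad\|g^y\|\le CI(g^y).
\]
The functions $f_{g^y}$, $Pf_{g^y}$ and $\widetilde{g^y}$ vanish below $y/B$. So Lemma~\ref{Lone} gives
\[
|\pi\widetilde{g^y}-C_*I(g^y)|\le CI(g^y)\int_{[y/B,\infty)}q(m)m^{-1/5}\pi(dm)=o(I(g^y)).
\]
Write $\bar\pi(y)=\pi(y,\infty)$. The convergence of $\rho_m$ gives, for each $\epsilon\in(0,1/2)$,
\[
(1-o(1))\,\bar\pi((1+\epsilon)y)\le\pi\widetilde{g^y}\le(1+o(1))\,\bar\pi((1-\epsilon)y)+o(1)\,\bar\pi(y/3).
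\]
The function $K(1/y)$ is regularly varying. The first inequality therefore gives $\bar\pi(y)=O(K(1/y))$. Using both inequalities and letting $\epsilon\downarrow0$, we get $\bar\pi(y)/K(1/y)\to C_*\Gamma(1+\kappa)$. The limit is positive by \eqref{low}. This proves part 1 of Theorem~\ref{T2}, and part 3 follows by Fubini's theorem.\qed

\subsection{Proof of Theorem~\ref{T3}}

By ergodic decomposition, it suffices to show that any two ergodic invariant probabilities coincide.

\step{1}{Case (a)}
We use the observation coupling of \cite{LZ} and the asymptotic coupling principle of \cite{HMS}. At each step, drive two chains by the same fresh copy of $\xi$. Put $\Delta_t=|M_t-M_t'|$ and $\xi_x^0=\xi_x-a_0x$. Given the past, the two linear indices differ in absolute value by a variable distributed as $|b\Delta_t+\alpha\xi^0_{\Delta_t}|$.

Choose $\epsilon>0$ and $\rho\in(0,1)$ with $|b|+|\alpha|\epsilon\le\rho$, and put $x_t=\rho^t\Delta_0$. Since $s_c$ is $1$-Lipschitz and $\xi^0$ is nondecreasing,
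\[
\Pr(\Delta_t\le x_t\text{ for all }t)\ge\prod_{t\ge0}\Pr(\xi^0_{x_t}\le\epsilon x_t).
\]
Every factor is positive, and the product is positive by Lemma~\ref{Lsum}. So from any two states, $\Delta_t\to0$ with positive probability. By the ergodic theorem, two ergodic invariant probabilities then agree on all bounded Lipschitz functions.

\step{2}{Case (b)}
The strictly convex map $m\mapsto s_c(\omega+bm)$ has two fixed points. At the smaller one, $\bar m$, we have $b\lambda<1$, where $\lambda=s_c'(\omega+b\bar m)$. Every $\pi$ is carried by the absorbing set $[0,\bar m]$. There the linear index is at most $\omega+b\bar m$, so the link acts with Lipschitz constant $\lambda$. Repeat Step 1 with $\lambda(b+|\alpha|\epsilon)\le\rho<1$.

\step{3}{Case (c)}
If $\alpha>0$ and $b\ge0$, existence forces $b<\phi\le1$, and case (a) applies. In the remaining cases, zero lies in the support of every $\pi$. For $\alpha<0$ this holds because $G_m$ has unbounded support. For $\alpha>0$ and $b<0$, the support of $\pi$ is unbounded and is preserved by $m\mapsto s_c(\omega+bm)$, which tends to zero. Hence $m_*=s_c(\omega)>0$ lies in the support of every $\pi$.

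The convolution of two bounded integrable densities is continuous. So $G_{m_*/2}=G_{m_*/4}*G_{m_*/4}$ dominates a positive multiple of Lebesgue measure on some interval. Fix $\epsilon>0$ much smaller than the length of this interval. For $m$ near $m_*$, the variable $\xi_{m-m_*/2}$ is within $\epsilon$ of $a_0m_*/2$ with probability bounded away from zero. As $\alpha\ne0$, the laws $P(m,\cdot)$ for $m$ near $m_*$ dominate a common nonzero measure. Every $\pi$ dominates a positive multiple of this measure. Distinct ergodic invariant probabilities are mutually singular, so there is at most one.\qed

\end{document}
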